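# Cumulants of all orders for the number of renewals and occupation times in ordinary, equilibrium and aging alternating renewal processes

Claude

*Autonomous unpublished manuscript*

## Abstract

An alternating renewal process switches between two states after random duration times. We determine the joint cumulants of every order of its number of renewals and its occupation time. No power law or regular variation is assumed for the tails, the two durations in a cycle may be dependent, and the results are uniform in the aging time. When the $n$th moment of the cycle length diverges, the $n$th cumulant is that of an explicit Poisson shot noise to leading order. This holds for every spread-out cycle distribution with finite mean. For an infinite mean, it holds at all orders if and only if the truncated mean varies slowly on the scale of the observation and aging times. When the $n$th moment is finite, we obtain the cumulant up to a bounded remainder. For a tail exponent $1<\alpha<n$, the cumulant grows as $t^{n+1-\alpha}$, and its equilibrium and ordinary amplitudes have the ratio $(n-1)/(\alpha-1)$. The results settle a conjecture of Horii, Lefevere, Itami and Nemoto on the divergence of scaled cumulants.

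## I. Introduction

The variance is the first measure of fluctuations, but it can miss rare events. A time-integrated signal may satisfy the central limit theorem while its higher cumulants grow faster than time. These cumulants are hard to extract from moments. For duration times with tail exponent $7/2$, the fourth central moment of the number of renewals is of order $t^2$, whereas the fourth cumulant turns out to be of order $t^{3/2}$.

Alternating renewal processes are a basic model of two-state signals, such as blinking emitters and switching diffusivities. Extending Ref. [2], Akimoto [1] studied their number of renewals and occupation times in the ordinary, equilibrium and aging ensembles. For power-law durations, he calculated the first two moments and the leading order of the higher moments of the number of renewals. The leading orders cancel in the cumulants when the mean duration is finite.

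Much is known at low order. Teugels [4] obtained the variance for regularly varying tails. Sgibnev [5] treated the mean, and Daley [6] the stationary variance, without regular variation. Daley and Miyazawa [7] bounded the correction to the linear variance when the third moment diverges.

At order $n$, Smith [3] proved that the cumulant of the number of renewals is $c_nt+\text{const}+o(1)$ for a spread-out law with a finite moment of order $n+1$. For regular variation with $1<\alpha<2$, Gaigalas and Kaj [8] and Dombry and Kaj [9] related the higher moments of the stationary process to the cumulants of Poisson integrals. In physics, high moments for power laws have been derived from infinite densities and the single big jump principle [10–12]. Bianucci and Mannella [13] recently proved single-epoch dominance for the time-ordered cumulants of renewal step noise with power-law durations. Horii, Lefevere, Itami and Nemoto [14] computed the second and third cumulants at the critical Pareto exponents and conjectured the behavior at general order.

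In this paper we treat all orders and all three ensembles without a model for the tails. Let $\tau$ be the length of a cycle and $m(x)=\langle\min(\tau,x)\rangle$. Let $N$ be the number of renewals in a window of length $t$ that opens at age $t_a$. If $n\ge2$ and $\langle\tau^n\rangle=\infty$, our result for $N$ reads

$$
\kappa_n(N)\sim\frac{(-2)^n}{m(t)^{n+1}}\left\{\int_0^t\langle\min(\tau,x)^n\rangle\,dx+n\int_0^t x^{n-1}[m(x+t_a)-m(x)]\,dx\right\},\tag{1}
$$

under the condition (E) below, which is automatic for a finite mean. We also show that (E) is necessary. Instead of inverting Laplace transforms, we derive a renewal equation for the cumulants themselves, in the spirit of the martingale recursions of Ref. [15]. We solve it with a new total-variation estimate for the renewal measure.

Section II defines the model, and Sec. III estimates the renewal measure and the forward recurrence time. Section IV proves the cumulant formulas. Sections V and VI specialize them to the number of renewals and the occupation time. Section VII proves the converse. Sections VIII and IX concern correlation functions and fluctuating diffusivity, and Sec. X concludes.

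## II. Model and observables

The signal $\sigma(s)$ runs through independent and identically distributed cycles. Each cycle consists of a $+$ period of length $\tau^+>0$ followed by a $-$ period of length $\tau^-\ge0$. These two lengths may be dependent. Let $F$ be the law of $\tau=\tau^++\tau^-$, and put $\bar F(x)=\Pr(\tau>x)$, $\mu=\langle\tau\rangle\le\infty$ and $\mu_\pm=\langle\tau^\pm\rangle$.

We assume throughout that $F$ is *spread out*: some convolution power of $F$ has an absolutely continuous component. This includes the independent durations with densities of Ref. [1].

The first cycle starts at time $-t_a$, and we observe the window $W=(0,t]$. The process is *ordinary* for $t_a=0$ and *aging* for $0<t_a<\infty$. When $\mu<\infty$, the value $t_a=\infty$ denotes the stationary, or *equilibrium*, process. We write $y\wedge x=\min(y,x)$, $\bar y=y\wedge t$, and

$$
v_j(x)=\langle(\tau\wedge x)^j\rangle=j\int_0^xy^{j-1}\bar F(y)\,dy,\qquad m(x)=v_1(x),\qquad m_t=m(t).
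$$

Further, $P_+=\langle\tau^+\wedge t\rangle/m_t$ and $P_-=1-P_+$.

A renewal is the end of a period. Let $N$ count the renewals in $W$ with multiplicity, and let $T^+$ be the time spent in the $+$ state during $W$. For $\tau^-=0$, $N/2$ is the counting variable of a simple renewal process. Both observables are covered by

$$
X=\sum_{\text{renewal times }s}\varphi(s)+\frac1{m_t}\int\psi(s)\,\mathbf 1\{\sigma(s)=+\}\,ds,
$$

where $\varphi$ and $\psi$ are Borel functions that vanish outside $W$ and satisfy $|\varphi|,|\psi|\le1$.

A cycle starting at time $u$ occupies the interval $J_u=J_u^+\cup J_u^-$, where $J_u^+=[u,u+\tau^+)$ and $J_u^-=[u+\tau^+,u+\tau)$. Its contribution to $X$ is

$$
r_u=\varphi(u+\tau^+)+\varphi(u+\tau)+\frac1{m_t}\int_{J_u^+}\psi .
$$

We drop the two bounded terms, subtract the mean drift, and define

$$
\xi_u=\frac1{m_t}\left[\int_{J_u^+}\psi-\int_{J_u}\gamma\right],\qquad\gamma=2\varphi+P_+\psi .\tag{2}
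$$

Let $\Omega_u$ and $\Omega_u^\pm$ be the lengths of $J_u\cap W$ and $J_u^\pm\cap W$. Then $|\xi_u|\le4\Omega_u/m_t$. The scale of the $n$th cumulant is set by

$$
I_n=\int_{-t_a}^t\langle\Omega_u^n\rangle\,du=\int_0^tv_n(x)\,dx+n\int_0^tx^{n-1}[m(x+t_a)-m(x)]\,dx .\tag{3}
$$

The inequalities $v_n(x)\ge(x/t)^nv_n(t)$ for $x\le t$ and $v_{n+1}(t)\le tv_n(t)$, together with the concavity of $m$, give

$$
\frac{t\,v_n(t)}{n+1}\le I_n-t^n[m(t+t_a)-m_t]\le2t\,v_n(t).\tag{4}
$$

Our condition is

$$
m\text{ is slowly varying at infinity,}\qquad m(t+t_a)/m(t)\to1.\tag{E}
$$

It holds for all $t_a\in[0,\infty]$ when $\mu<\infty$. It also holds for some infinite means, for example when $\bar F(x)\sim A/x$ and $t_a=O(t)$.

Unless stated otherwise, limits refer to $t\to\infty$. The quantities $t_a,\varphi,\psi$ may depend on $t$, so the error terms are uniform in them. The letter $C$ denotes constants independent of $t,t_a,\varphi,\psi$.

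## III. Renewal measure and forward recurrence time

### A. Truncated moments

If $m$ is slowly varying, then as $x\to\infty$

$$
x\bar F(x)=o(m(x)),\qquad v_j(x)=o(x^{j-1}m(x))\quad\text{for real }j>1.\tag{5}
$$

Indeed, $x\bar F(x)\le2[m(x)-m(x/2)]$. Also, for $0<\delta<1$, we have $v_j(x)\le jx^{j-1}[\delta^{j-1}m(x)+m(x)-m(\delta x)]$.

Assume now (E), and fix $n\ge2$ with $\langle\tau^n\rangle=\infty$. Define

$$
\ell=\left(\frac{v_n(t)}{m_t}\right)^{1/(n-1)},\qquad\lambda=\frac{\ell}{m_t},\qquad\text{so that}\qquad\frac{v_n(t)}{m_t^n}=\lambda^{n-1}.
$$

We claim that

$$
\ell\to\infty,\qquad\ell=o(t),\qquad m(\ell)\sim m_t,\qquad\lambda\to\infty .\tag{6}
$$

The second statement follows from (5). Since $v_n(t)\ge y^{n-1}[m_t-m(y)]$, we have $m(K\ell)\ge(1-K^{1-n})m_t$ for every $K>1$. If $\mu=\infty$, this forces $\ell\to\infty$. If $\mu<\infty$, then $\ell\to\infty$ because $v_n(t)\to\infty$. Slow variation now gives $m(\ell)\sim m_t$, and hence $\lambda\sim\ell/m(\ell)\to\infty$.

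We use the weights

$$
p(y)=y+\ell^{1/4}y^{3/4},\qquad w(y)=p(1+\bar y)/m_t .
$$

For $2\le j\le n$ and fixed $K\ge1$, Eq. (5) applies with the exponents $j$ and $3j/4>1$. It gives

$$
\langle w(\tau)^j;\tau\le K\ell\rangle\le Cm_t^{-j}\left[\ell^{j/4}+v_j(K\ell)+\ell^{j/4}v_{3j/4}(K\ell)\right]=o(\lambda^{j-1}).
$$

On $\tau>K\ell$ we have $w(\tau)\le C\bar\tau/m_t$. Hence $\langle w(\tau)^j;\tau>K\ell\rangle\le CK^{j-n}\lambda^{j-1}$, with $C$ independent of $K$. Therefore

$$
\langle w(\tau)^j\rangle=o(\lambda^{j-1})\ \ (2\le j<n),\qquad\langle w(\tau)^n\rangle=O(\lambda^{n-1}),\qquad\langle w(\tau)^n;\tau\le\ell\rangle=o(\lambda^{n-1}).\tag{7}
$$

### B. Increments of the renewal measure

Let $U=\sum_{i\ge0}F^{*i}$ and $\nabla_y=\delta_0-\delta_y$, and let $\Lambda_y$ be Lebesgue measure on $[0,y]$. Denote by $\|\cdot\|$ the total-variation norm on $[0,L)$. It is submultiplicative for measures on $[0,\infty)$. Put $\omega(y)=\|U*\nabla_y\|$.

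For a finite mean, estimates of the following kind go back to Stone and Rogozin [16,17]. Uchiyama [18] proved Blackwell's theorem for slowly varying $m$. We need total-variation bounds in that generality. In the lemma, $\ell$ is a free parameter.

**Lemma 1.** *Let $m$ be slowly varying and $0<\eta\le1/50$. There is $\ell_0$ such that, whenever $\ell_0\le\ell\le L<\infty$ and $m(L)\le(1+\eta)m(\ell)$,*

$$
\omega(y)\le\frac{C_\eta\,p(1+y)}{m(L)}\quad(y\ge0),\qquad\left\|U*\nabla_y-\frac{\Lambda_y}{m(L)}\right\|\le\frac{C\eta y}{m(L)}\quad(\ell\le y\le L).\tag{8}
$$

*Here $C$ is absolute, and $C_\eta$ depends only on $F$ and $\eta$.*

*Proof.* By (5), choose $y_0\ge1$ such that, for $x\ge y_0$,

$$
x\bar F(x)\le\eta m(x),\qquad v_2(x)\le\eta xm(x),\qquad v_{7/4}(x)\le\eta x^{3/4}m(x).
$$

The first inequality implies $m(x)\le m(y)(x/y)^\eta$ for $x\ge y\ge y_0$. Take $\ell_0\ge y_0$ and set $S=\sup_{y\ge y_0}\omega(y)/p(y)$. This is finite, and $\omega(y)=\omega(L)$ for $y\ge L$. We will use

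$$
\nabla_x*\Lambda_y=\nabla_y*\Lambda_x,\qquad\Lambda_x=x\delta_0-\int_0^x\nabla_u\,du .\tag{9}
$$

*Small shifts.* Some power of $F$ has a uniform component [20, Sec. VII.1]. The $j$-fold convolution of a uniform law has a unimodal density whose maximum tends to zero. A shift by $u$ changes it, in total variation, by at most $2u$ times this maximum. Expanding a high power of $F$ binomially, we can thus choose $h$, independent of $\ell$ and $L$, such that $\|F^{*h}*\nabla_u\|\le\eta/3$ for all $u\le y_0$.

For $v\le y_0$, the identity $\nabla_v=\nabla_{y_0+v}-\delta_v*\nabla_{y_0}$ gives $\omega(v)\le3Sp(y_0)$. Now write

$$
U=\sum_{i<h}F^{*i}+\frac1{y_0}F^{*h}*\left(U*\Lambda_{y_0}+\int_0^{y_0}U*\nabla_v\,dv\right)
$$

and convolve with $\nabla_u$, where $u\le y_0$. By (9), the three terms have norms at most $2h$, $u\,\omega(y_0)/y_0$ and $\eta Sp(y_0)$. Since $p(u)/u$ decreases,

$$
\omega(u)\le2h+Sp(u)+\eta Sp(y_0).\tag{10}
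$$

This also holds for $u>y_0$, by the definition of $S$.

*Large shifts.* Let $y_0\le y\le L$. Convolve the identity $\int U*\nabla_x\,F(dx)=\delta_0$ with $\Lambda_y$, and apply (9) for $x\le y$. The result is

$$
m(y)\,U*\nabla_y-\Lambda_y=\int_0^y\Pr(u<\tau\le y)\,U*\nabla_y*\nabla_u\,du+y\bar F(y)\,U*\nabla_y-\int_{(y,\infty)}U*\nabla_x*\Lambda_y\,F(dx).
$$

Consequently,

$$
\|m(y)\,U*\nabla_y-\Lambda_y\|\le2\int_0^y\bar F(u)\omega(u)\,du+y\bar F(y)\omega(y)+yS\,\langle p(\tau\wedge L);\tau>y\rangle .\tag{11}
$$

The choice of $y_0$ gives $\int_0^y\bar Fp\le\eta m(y)p(y)$. By (10), the first two terms in (11) therefore sum to at most $4h\,m(y)+5\eta S\,m(y)p(y)$.

For the last term, observe that

$$
\int_y^\infty\bar F(x)x^{-1/4}dx\le\eta m(y)\int_y^\infty(x/y)^\eta x^{-5/4}dx\le5\eta m(y)y^{-1/4}.
$$

If $y<\ell$, this gives $m(\ell)-m(y)\le5\eta m(y)(\ell/y)^{1/4}$. We also have $m(L)-m(\ell)\le\eta m(\ell)$. Thus, whether $y<\ell$ or $y\ge\ell$,

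$$
m(L)-m(y)\le6\eta\,m(y)p(y)/y.\tag{12}
$$

Since $p'(x)\le1+(\ell/x)^{1/4}$,

$$
y\langle p(\tau\wedge L);\tau>y\rangle=yp(y)\bar F(y)+y\int_y^Lp'\bar F\le12\eta\,m(y)p(y).
$$

Altogether,

$$
\|U*\nabla_y-\Lambda_y/m(y)\|\le4h+17\eta Sp(y).\tag{13}
$$

*Closing the estimate.* By (12), $y/m(y)\le2p(y)/m(L)$. Also $p(y)\ge\ell^{1/4}$ and $m(L)\le2m(\ell)=o(\ell^{1/4})$, so $4h\le p(y)/m(L)$ for large $\ell_0$. Hence (13) yields $S\le3/m(L)+S/2$, that is, $S\le6/m(L)$. Together with $\omega(v)\le3Sp(y_0)$ for $v\le y_0$, this proves the first bound in (8).

For $y\ge\ell$ we have $p(y)\le2y$ and $m(L)\le(1+\eta)m(y)$. Moreover, $4h\le\eta y/m(L)$ for large $\ell_0$. The second bound now follows from (13). ∎

We return to the $\ell$ of Sec. III A. Take $L=2t+t_a$, or $L=2t$ in equilibrium. By (E) and (6), $m(L)\sim m_t\sim m(\ell)$, so the lemma eventually applies for every $\eta$.

Let $g$ be bounded on $[0,t]$ and zero for negative arguments, and let $k=U*g$. Then, uniformly in $0\le x\le t$,

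$$
|k(x)-k(x-y)|\le C\|g\|_\infty w(y)\qquad(y\ge0),\tag{14}
$$

$$
k(x)-k(x-y)=\frac1{m_t}\int_{x-y}^xg+o\!\left(\|g\|_\infty\frac{\bar y}{m_t}\right)\qquad(y\ge\ell).\tag{15}
$$

For $y>t$, these follow by replacing $y$ with $2t$, which changes neither the increment nor the integral.

The lemma also gives, on $[0,L)$,

$$
U(dx)=\frac{1+o(1)}{m_t}\,dx+\nu(dx),\qquad\|\nu\|=O(\lambda).\tag{16}
$$

Indeed, $\|U-U*\Lambda_\ell/\ell\|\le\sup_{y\le\ell}\omega(y)=O(\lambda)$. The measure $U*\Lambda_\ell/\ell$ has density $(U*\nabla_\ell)[0,x]/\ell$. By (8), this equals $(x\wedge\ell)/(\ell m_t)+o(1/m_t)$, and the deficit on $[0,\ell]$ has mass $O(\lambda)$.

### C. Forward recurrence time

The cycle in progress at time $0$ starts at some $u\in[-t_a,0]$ and ends at $E=u+\tau>0$. The joint law of its starting time and its durations is

$$
U(t_a+du)\,\Pr(d\tau^+,d\tau^-)\,\mathbf 1\{u+\tau>0\}.\tag{17}
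$$

In equilibrium, the first factor is $du/\mu$. By (16), or directly in equilibrium,

$$
\Pr(E>x)\le\frac C{m_t}[m(x+t_a)-m(x)]+C\lambda\bar F(x).\tag{18}
$$

Put $V=I_n/m_t^{n+1}$ and $Z=\lambda+\bar E/m_t$. Equations (4) and (6) give

$$
t\lambda^{n-1}/m_t=O(V),\qquad\lambda^n=o(V).\tag{19}
$$

Integrating (18) against $nx^{n-1}dx$ shows that $\langle Z^n\rangle=O(V)$. Moreover, (E), (5), (6) and (18) give $\Pr(E>\ell)\to0$. For $1\le j<n$, Hölder's inequality gives $\langle Z^j\rangle\le(2\lambda)^j+\langle Z^n\rangle^{j/n}\Pr(E>\ell)^{1-j/n}$. Thus

$$
\langle Z^n\rangle=O(V),\qquad\langle Z^j\rangle=o(V^{j/n})\quad(1\le j<n).\tag{20}
$$

## IV. Cumulants of additive observables

### A. Renewal equation for the cumulants

For $x\le t$, let $k_j(x)$ be the $j$th cumulant of the total contribution of a sequence of cycles that begins at time $t-x$. It vanishes for $x<0$. It is bounded on $[0,t]$, because the number of cycles in a bounded interval has moments of all orders.

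Put $K(x)=\sum_jk_j(x)\theta^j/j!$. Conditioning on the first cycle gives the identity of formal power series

$$
e^{K(x)}=\left\langle e^{\theta r_{t-x}+K(x-\tau)}\right\rangle .
$$

Divide by $e^{K(x)}$ and define

$$
\Delta_j=k_j(x-\tau)-k_j(x)+\delta_{j1}r_{t-x}.
$$

The coefficient of $\theta^j/j!$ reads $\sum_\pi\langle\prod_{B\in\pi}\Delta_{|B|}\rangle=0$, where $\pi$ runs over the set partitions of $\{1,\dots,j\}$. Separating the one-block partition gives a linear renewal equation for $k_j$. Its solution is

$$
k_j=U*g_j,\qquad g_1(x)=\langle r_{t-x}\rangle,\qquad g_j(x)=\sum_{|\pi|\ge2}\Big\langle\prod_{B\in\pi}\Delta_{|B|}\Big\rangle\quad(j\ge2).\tag{21}
$$

The function $g_j$ involves only cumulants of order below $j$.

For a general age, we condition instead on the cycle (17). Put

$$
\Delta_j'=k_j(t-E)-k_j(t)+\delta_{j1}r_u,\qquad M_j=\sum_\pi\Big\langle\prod_{B\in\pi}\Delta'_{|B|}\Big\rangle .
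$$

Then $\langle e^{\theta X}\rangle=e^{K(t)}(1+\sum_jM_j\theta^j/j!)$. Taking the logarithm gives

$$
\kappa_n(X)=k_n(t)+\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}M_{|B|}.\tag{22}
$$

### B. Divergent $n$th moment

**Theorem 1.** *Let $n\ge2$ and $\langle\tau^n\rangle=\infty$, and assume (E). Then, uniformly in $\varphi$ and $\psi$,*

$$
\kappa_n(X)=\frac1{m_t}\int_{-t_a}^t\langle\xi_u^n\rangle\,du+o\!\left(\frac{I_n}{m_t^{n+1}}\right).\tag{23}
$$

*If $\mu<\infty$, this is uniform in $t_a\in[0,\infty]$.*

By Campbell's formula, the leading term is the $n$th cumulant of a shot noise. In that shot noise, independent cycles start at Poisson times of rate $1/m_t$, may overlap, and contribute $\xi_u$ each.

#### 1. Ordinary alternating renewal process

We have $\|g_1\|_\infty\le3$. Also $|r_u|\le2+\bar\tau/m_t\le Cw(\tau)$, because $w\ge\ell^{1/4}/m_t\to\infty$. By (14),

$$
|\Delta_1|\le Cw(\tau),\qquad|\Delta_j|\le C\|g_j\|_\infty w(\tau)\quad(j\ge2).
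$$

Let $2\le j\le n$, and suppose that $\|g_i\|_\infty=O(\lambda^{i-1})$ for all $i<j$. A partition with $d\ge2$ blocks then contributes at most $C\lambda^{j-d}\langle w(\tau)^d\rangle$ to $g_j$. By (7), this is $O(\lambda^{j-1})$, and it is $o(\lambda^{j-1})$ unless $d=n$. Induction gives

$$
\|g_j\|_\infty=O(\lambda^{j-1})\quad(j\le n),\qquad g_n(x)=\langle\Delta_1^n\rangle+o(\lambda^{n-1}).\tag{24}
$$

It remains to identify $\Delta_1$. Put $u=t-x$. For $s\ge0$,

$$
\langle r_s\rangle=\langle\varphi(s+\tau^+)+\varphi(s+\tau)\rangle+\frac1{m_t}\int_0^t\psi(s+z)\Pr(\tau^+>z)\,dz .
$$

Removing all the shifts from this expression gives $\gamma(s)$. A shift by $z$ changes the integral of $\varphi$ or $\psi$ over $[u,u+y]$ by at most $2(z\wedge\bar y)$. Hence

$$
\left|\int_{x-y}^xg_1-\int_u^{u+y}\gamma\right|\le4m(\bar y)+\frac{v_2(\bar y)}{m_t}+2\bar y\,\frac{m_t-m(\bar y)}{m_t}.
$$

By (5) and (6), the right side is $o(\bar y)$ uniformly in $y\ge\ell$. Combining this with (15),

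$$
k_1(x)-k_1(x-y)=\frac1{m_t}\int_u^{u+y}\gamma+o(\bar y/m_t)\qquad(y\ge\ell).\tag{25}
$$

Since $\lambda\to\infty$, the two bounded terms in $r_u$ are also $o(\bar\tau/m_t)$ on $\tau\ge\ell$. On this event, therefore, $\Delta_1=\xi_u+o(\bar\tau/m_t)$. On $\tau<\ell$, both variables are bounded by $Cw(\tau)$. Equations (7) and (24) now give

$$
g_n(x)=\langle\xi_{t-x}^n\rangle+o(\lambda^{n-1})
$$

uniformly in $x\in[0,t]$. We apply (15) with $x=t$ and $y=2t$, and use (19):

$$
k_n(t)=\frac1{m_t}\int_0^t\langle\xi_u^n\rangle\,du+o(V).\tag{26}
$$

#### 2. Equilibrium and aging alternating renewal processes

Since $w(E)\le CZ$, Eqs. (14) and (24) give $|\Delta_j'|\le C\lambda^{j-1}Z$ for $j\le n$. A partition with $d$ blocks thus contributes at most $C\lambda^{j-d}\langle Z^d\rangle$ to $M_j$. By (19) and (20), this is $o(V^{j/n})$ unless $d=j=n$. Equation (22) reduces to

$$
\kappa_n(X)=k_n(t)+\langle(\Delta_1')^n\rangle+o(V).
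$$

On $E\ge\ell$, Eq. (25) with $x=t$ gives $\Delta_1'=\xi_u+o(\bar E/m_t)$, where $u$ is now the random starting time in (17). On $E<\ell$, both variables are $O(\lambda)$. By (19) and (20), we may replace $\Delta_1'$ by $\xi_u$ at a cost $o(V)$.

For fixed $u\le0$, the variable $\xi_u$ vanishes unless $u+\tau>0$. Moreover,

$$
|\langle\xi_u^n\rangle|\le4^n\langle\Omega_u^n\rangle/m_t^n\le4^n\lambda^{n-1}.
$$

Hence (16) and (17) give

$$
\langle(\Delta_1')^n\rangle=\frac1{m_t}\int_{-t_a}^0\langle\xi_u^n\rangle\,du+o(V)+O(\lambda^n).
$$

In equilibrium, the same formula follows from $m_t\to\mu$. Adding (26) and using (19) proves Theorem 1. ∎

### C. Finite $n$th moment

Let $\langle\tau^n\rangle<\infty$, and take $X=aN+bT^+$ with fixed real $a,b$. Define $c_1,\dots,c_n$ by requiring, through order $\theta^n$,

$$
\Big\langle\exp\Big[\theta(2a+b\tau^+)-\tau\sum_jc_j\theta^j/j!\Big]\Big\rangle=1.\tag{27}
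$$

These are Smith's coefficients, and $c_1=(2a+b\mu_+)/\mu$. Put $\zeta=b\tau^+-c_1\tau$ and $\zeta_u=b\Omega_u^+-c_1\Omega_u$.

**Theorem 2.** *Let $n\ge2$ and $\langle\tau^n\rangle<\infty$. Uniformly in $t>0$ and $t_a\in[0,\infty]$,*

$$
\kappa_n(aN+bT^+)=c_nt+\frac1\mu\left[\int_{-t_a}^t\langle\zeta_u^n\rangle\,du-t\langle\zeta^n\rangle\right]+O(1).\tag{28}
$$

The bracket is $o(t)$ by dominated convergence. It need not be bounded when $\langle\tau^{n+1}\rangle=\infty$.

#### 1. Ordinary alternating renewal process

Fix a large $\ell$ in Lemma 1 and let $L\to\infty$. This gives $\|U*\nabla_y\|\le C(1+y)$ on the whole half-line. The convolution of $U$ with $\bar F(y)dy$ is Lebesgue measure. Since $\langle\tau^2\rangle<\infty$, we recover Stone's result [16] that

$$
\nu_0=U-\frac{dx}\mu=\frac1\mu\int_0^\infty U*\nabla_y\,\bar F(y)\,dy
$$

is a finite signed measure.

The functions $k_j$ and $g_j$ are now independent of $t$ and are defined for all $x\ge0$. The first cycle contributes $r(x)=a\,s(x)+b(\tau^+\wedge x)$, where $s(x)=\mathbf 1\{\tau^+\le x\}+\mathbf 1\{\tau\le x\}$.

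We show by induction that, for $j<n$, $g_j$ is bounded and $g_j-\mu c_j\in L^1(0,\infty)$. For $j=1$, this follows from $\langle\tau^2\rangle<\infty$. When it holds for some $j$, the function

$$
f_j(x)=k_j(x)-c_jx_+=\frac1\mu\int_0^{x_+}(g_j-\mu c_j)+\nu_0*g_j(x),\qquad x_+=\max(x,0),
$$

is bounded and satisfies $\int|f_j(x)-f_j(x-y)|\,dx\le C(1+y)$. We then have

$$
\Delta_j=\delta_{j1}r(x)-c_j(\tau\wedge x)+f_j(x-\tau)-f_j(x).
$$

Compare this with $\Delta_j^\infty=\delta_{j1}(2a+b\tau^+)-c_j\tau$. Both are bounded by $C(1+\tau)$, and

$$
\int_0^\infty|\Delta_j-\Delta_j^\infty|\,dx\le C(1+\tau)^2 .
$$

Consider a term of (21) with $d\le n$ blocks. It is bounded in $x$. Replacing each $\Delta_j$ by $\Delta_j^\infty$ changes it by a function of $L^1$ norm at most $C\langle(1+\tau)^{d+1}\rangle$, which is finite for $d<n$. By (27), the replaced terms of order $j\ge2$ sum to $\mu c_j$. This completes the induction. It also shows that $g_n$ is bounded and handles all of its terms except $\langle\Delta_1^n\rangle$.

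For that term, write $\Delta_1=\zeta(x)+e(x)$ with $\zeta(x)=b(\tau^+\wedge x)-c_1(\tau\wedge x)$. The remainder $e$ is bounded, and

$$
\int_0^\infty|e(x)-2a|\,dx\le C(1+\tau),\qquad\int_0^\infty|\zeta(x)-\zeta|\,dx\le C\tau^2 .
$$

In the binomial expansion of $\Delta_1^n$, the term $\zeta(x)^ie(x)^{n-i}$ with $i<n$ therefore differs from $\zeta^i(2a)^{n-i}$ by at most $C(1+\tau)^{i+1}$ in $L^1$. It follows that

$$
g_n(x)=\mu c_n+\langle\zeta(x)^n\rangle-\langle\zeta^n\rangle+\text{an integrable function}.
$$

Since $k_n(t)=\mu^{-1}\int_0^tg_n+\nu_0*g_n(t)$ and $\zeta(x)=\zeta_{t-x}$ for $x\le t$, this is (28) for $t_a=0$.

#### 2. Equilibrium and aging alternating renewal processes

By (17), $\Pr(E>x)\le\mu^{-1}\int_x^\infty\bar F+\|\nu_0\|\bar F(x)$. Thus $\langle E^{n-1}\rangle\le C$ for all ages. The boundedness of $g_1,\dots,g_n$ gives $|\Delta_j'|\le C(1+E)$. In the sum in (22), every term except $\langle(\Delta_1')^n\rangle$ is therefore $O(1)$.

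Since $f_1$ is bounded, $\Delta_1'=\zeta_u+O(1)$ with $|\zeta_u|\le CE$. Replacing $\Delta_1'$ by $\zeta_u$ thus costs $O(1)$. Finally, $\langle\zeta_u^n\rangle$ is bounded in $u$, so replacing $U$ by $du/\mu$ in (17) also costs $O(1)$. Hence

$$
\kappa_n(X)=k_n(t)+\frac1\mu\int_{-t_a}^0\langle\zeta_u^n\rangle\,du+O(1),
$$

which proves Theorem 2. ∎

## V. Cumulants of the number of renewals

For $\varphi=\mathbf 1_W$ and $\psi=0$, we have $\xi_u=-2\Omega_u/m_t$, and Theorem 1 gives Eq. (1). When $\langle\tau^n\rangle<\infty$, Theorem 2 gives

$$
\kappa_n(N)=c_nt+\frac{(-2)^n}{\mu^{n+1}}\left[I_n-t\langle\tau^n\rangle\right]+O(1).\tag{29}
$$

For a finite mean, $\kappa_n(N)/t$ thus has a finite limit exactly when $\langle\tau^n\rangle<\infty$. Otherwise, $(-1)^n\kappa_n(N)/t\to+\infty$. For spread-out laws and $n=2$, Eq. (29) replaces the error bound of Ref. [7] by the exact correction, up to $O(1)$.

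Suppose now that $\bar F(x)\sim Ax^{-\alpha}$ and $t_a/t\to z\in[0,\infty]$. For $1<\alpha<n+1$ with $\alpha\ne n$, dominated convergence in (3) gives

$$
\kappa_n(N)-c_nt\sim\frac{(-2)^nA}{\mu^{n+1}}\,G_n(z)\,t^{n+1-\alpha},\tag{30}
$$

where $c_nt$ is omitted for $\alpha<n$, and

$$
G_n(z)=\frac n{(n-\alpha)(n+1-\alpha)}+\frac n{\alpha-1}\int_0^1x^{n-1}\left[x^{1-\alpha}-(x+z)^{1-\alpha}\right]dx .
$$

This function interpolates between the ordinary and equilibrium processes, and

$$
\frac{G_n(\infty)}{G_n(0)}=\frac{n-1}{\alpha-1}.
$$

At $\alpha=n$, the leading term does not depend on the age:

$$
\kappa_n(N)\sim(-2)^n\,nA\,\mu^{-n-1}\,t\log t .\tag{31}
$$

At $\alpha=1$, where the mean diverges, we obtain for $z<\infty$

$$
\kappa_n(N)\sim\frac{(-2t)^n}{A^n(\log t)^{n+1}}\left[\frac1{n-1}+n\int_0^1x^{n-1}\log\left(1+\frac zx\right)dx\right].
$$

Horii *et al.* [14] conjectured that, for a density decaying as $x^{-\beta}$, the scaled cumulants converge below a critical order and diverge logarithmically at that order. Equations (29) and (31) with $\tau^-=0$ prove this, with the critical order $n=\beta-1$. Their text prints $\beta-2$, but both of their examples have $n=\beta-1$. For $\bar F(x)=(1+x)^{-3}$, Eq. (31) gives $\kappa_3(N/2)\sim-48\,t\log t$, in agreement with their calculation.

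In Case 2 of Ref. [1], the durations have a finite mean and $A=a_+(\alpha-1)/\Gamma(2-\alpha)$. In units of $a_+t^{3-\alpha}/[\mu^3\Gamma(4-\alpha)]$, Eq. (30) gives the variance $8(\alpha-1)$ for the ordinary process and $8$ in equilibrium. These values correct the constants $4(1+\alpha)$ and $12$ printed there.

## VI. Occupation time statistics

Under the hypotheses of Theorem 1, the choice $\varphi=0$, $\psi=\mathbf 1_W$ gives

$$
\kappa_n(T^+)=\frac1{m_t}\int_{-t_a}^t\left\langle(P_-\Omega_u^+-P_+\Omega_u^-)^n\right\rangle du+o(I_n/m_t).\tag{32}
$$

If $\tau^+$ and $\tau^-$ are independent, the two states decouple. Let $I_n^\pm$ be (3) computed with $\tau^\pm$ in place of $\tau$. Then

$$
\kappa_n(T^+)=\frac{P_-^nI_n^++(-P_+)^nI_n^-}{m_t}+o(I_n/m_t),\qquad I_n\sim I_n^++I_n^- .\tag{33}
$$

To prove this, expand the powers in (32) and in $\Omega_u^n=(\Omega_u^++\Omega_u^-)^n$. Since $\Omega_u^-\le\tau^-\wedge t$, independence bounds the integrated mixed term $(\Omega_u^+)^i(\Omega_u^-)^{n-i}$ by $I_i\,v_{n-i}(t)$. Hölder's inequality gives $v_j(t)\le m_t\ell^{j-1}$ for $1\le j\le n$. By (4), each mixed term is therefore $O(I_n/\lambda)=o(I_n)$.

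The pure $+$ term integrates to $I_n^+$. The pure $-$ term differs from $I_n^-$ only because its interval starts at $u+\tau^+$. The difference vanishes in equilibrium, and otherwise it is at most $v_n(t)m(t+t_a)=o(I_n)$. This proves (33).

For even $n$, Eq. (33) is an asymptotic equivalence whenever $P_\pm$ stay away from zero. This includes all positive finite means $\mu_\pm$. For tails $\Pr(\tau^\pm>x)=(A_\pm+o(1))x^{-\alpha}$ with $A_++A_->0$ and $1<\alpha<n$, it becomes

$$
\kappa_n(T^+)=\frac{A_+\mu_-^n+(-1)^nA_-\mu_+^n+o(1)}{\mu^{n+1}}\,G_n(z)\,t^{n+1-\alpha}.\tag{34}
$$

## VII. Ergodic properties

Slow variation of $m$ is the classical criterion for the sums of cycle lengths to obey a weak law of large numbers with a deterministic normalization [19, Sec. VII.7]. Under (E), Eqs. (4) and (5) give $I_2=o(t^2m_t)$. By Theorems 1 and 2, the variances of $m_tN/t$ and $T^+/t$ then tend to zero. We now show that the cumulant formula cannot extend beyond this ergodic regime.

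**Theorem 3.** *Let $\mu=\infty$, and let $t_a=t_a(t)<\infty$. Equation (1) holds for every $n\ge2$ if and only if (E) holds.*

*Proof.* Sufficiency is Theorem 1. For necessity, put $Y=m_tN/(2t)$ and $\beta_n=I_n/(t^nm_t)$. The hypothesis says that $(-1)^n\kappa_n(Y)\sim\beta_n$. Since $\Omega_u\le t$, we have $0\le\beta_n\le\beta_2$. Equation (3) also gives

$$
\beta_2\ge\frac{t\bar F(t)}{3m_t}+\frac{m(t+t_a)}{m_t}-1 .\tag{35}
$$

Let $\mathcal N$ be the number of cycles that start in $W$. Then $N\le2\mathcal N+1$. The renewal property gives $\langle\mathcal N^2\rangle\le2U[0,t]^2$, and Erickson's inequality [21] states that $U[0,t]\le2t/m_t$. Hence $\langle Y^2\rangle$ is bounded, and so is $\beta_2$.

Suppose that $\beta_2$ does not tend to zero. Along a subsequence, $\langle Y\rangle\to b_1$ and $\beta_n\to b_n\in[0,b_2]$ for every $n\ge2$, with $b_2>0$. All moments of $Y$ then converge. Along a further subsequence, $Y$ converges in law, together with its moments, to a variable $Y_\infty\ge0$.

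The cumulants of $Y_\infty$ are bounded, so its moment series converges everywhere. For $\theta>0$,

$$
\log\langle e^{-\theta Y_\infty}\rangle=-b_1\theta+\sum_{n\ge2}\frac{b_n\theta^n}{n!}\ge-b_1\theta+\frac{b_2\theta^2}2 .
$$

The right side is positive for large $\theta$, which contradicts $Y_\infty\ge0$.

Thus $\beta_2\to0$. By (35), $m(t+t_a)/m_t\to1$ and $t\,m'(t)/m(t)=t\bar F(t)/m_t\to0$. The last limit implies that $m$ is slowly varying. ∎

In particular, Eq. (1) does not hold at all orders in Cases 1 and 4 of Ref. [1]. There $\alpha<1$, and the Mittag-Leffler law describes the fluctuations.

## VIII. Correlation functions

The joint cumulant of $n$ observables $X_1,\dots,X_n$ is a signed combination of the cumulants $\kappa_n(n^{-1}\sum_i\pm X_i)$. Polarization of (23) therefore gives

$$
\kappa(X_1,\dots,X_n)=\frac1{m_t}\int_{-t_a}^t\left\langle\xi_u^{(1)}\cdots\xi_u^{(n)}\right\rangle du+o\!\left(\frac{I_n}{m_t^{n+1}}\right),\tag{36}
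$$

where $\xi_u^{(i)}$ is (2) for $X_i$. This covers all mixed cumulants of numbers of renewals and occupation times in subwindows of $W$.

With $\varphi_i=0$, Eq. (36) determines the connected $n$-point correlation function of the state, integrated against any product of bounded test functions. It makes no pointwise assertion about that function.

## IX. Application to the Langevin equation with fluctuating diffusivity

Consider $dx=\sqrt{2D(s)}\,dB_s$, where $D(s)=D_\pm$ in the $\pm$ state and $B$ is an independent Brownian motion [22]. Given the signal, the displacement $\delta x$ over $W$ is Gaussian. Hence

$$
\langle e^{\theta\,\delta x}\rangle=\left\langle e^{\theta^2[D_-t+(D_+-D_-)T^+]}\right\rangle ,
$$

and for $n\ge2$,

$$
\kappa_{2n}(\delta x)=\frac{(2n)!}{n!}(D_+-D_-)^n\kappa_n(T^+).
$$

Equations (28) and (32) thus give all the non-Gaussian cumulants of the displacement under (E). For example, let $\tau^+$ have a tail exponent $\alpha>2$, let $\tau^-$ be independent with a lighter tail, and let $D_+\ne D_-$. By (28) and (34), the cumulants of order $2n<2\alpha$ are $O(t)$. Those of order $2n>2\alpha$ grow as $t^{n+1-\alpha}$, with amplitudes that depend on the age.

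## X. Conclusion

We have obtained the cumulants of all orders of the number of renewals and the occupation time in ordinary, equilibrium and aging alternating renewal processes. For a finite mean, the only assumption is that the cycle length is spread out. The $n$th cumulant is given by a Poisson shot-noise formula when the $n$th moment diverges. When that moment is finite, it is given up to a bounded remainder by Smith's linear term and an explicit correction.

For an infinite mean, the shot-noise formula holds at all orders exactly under condition (E). Lattice durations and the nonergodic regime lie outside these formulas. For power-law tails, anomalous fluctuations and dependence on the age persist in the higher cumulants for every exponent, even when the variance is normal.

## References

[1] T. Akimoto, arXiv:2306.00359 (2023).

[2] C. Godrèche and J. M. Luck, J. Stat. Phys. **104**, 489 (2001).

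[3] W. L. Smith, Biometrika **46**, 1 (1959).

[4] J. L. Teugels, Ann. Math. Stat. **39**, 1210 (1968).

[5] M. S. Sgibnev, Siberian Math. J. **22**, 787 (1981).

[6] D. J. Daley, Ann. Probab. **27**, 2035 (1999).

[7] D. J. Daley and M. Miyazawa, arXiv:1712.06278.

[8] R. Gaigalas and I. Kaj, Bernoulli **9**, 671 (2003).

[9] C. Dombry and I. Kaj, ESAIM Probab. Stat. **17**, 567 (2013).

[10] A. Rebenshtok, S. Denisov, P. Hänggi and E. Barkai, arXiv:1408.4479.

[11] W. Wang, J. H. P. Schulz, W. Deng and E. Barkai, arXiv:1809.05856.

[12] A. Vezzani, E. Barkai and R. Burioni, arXiv:1804.02932.

[13] M. Bianucci and R. Mannella, arXiv:2611.23092.

[14] H. Horii, R. Lefevere, M. Itami and T. Nemoto, arXiv:2203.08584, Sec. IV A.

[15] P. K. Friz, J. Gatheral and R. Radoičić, Ann. Probab. **50**, 1418 (2022).

[16] C. Stone, Ann. Math. Stat. **37**, 271 (1966).

[17] B. A. Rogozin, Theory Probab. Appl. **21**, 669 (1976).

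[18] K. Uchiyama, arXiv:1911.10889.

[19] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971).

[20] S. Asmussen, *Applied Probability and Queues*, 2nd ed. (Springer, 2003).

[21] K. B. Erickson, Trans. Amer. Math. Soc. **185**, 371 (1973).

[22] T. Miyaguchi, T. Akimoto and E. Yamamoto, Phys. Rev. E **94**, 012109 (2016).
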